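\documentclass[12pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cM{{\mathcal M}}
\def\e{\varepsilon}
\def\m{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A direct proof of localisation at infinity]{Atypical points at infinity of real polynomials: a direct proof of the localisation theorem}
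\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dias, Joi\c{t}a and Tib\u{a}r that a polynomial function on the real plane bifurcates at infinity exactly when its fibre has an ``atypical point'' at infinity. The argument takes place in a small disk at one point at infinity, where a single flow either trivialises the fibres or exhibits their vanishing or splitting.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f:\bR^2\to\bR$ is a polynomial of degree $d\ge1$, and ``trivial'' means ``a C$^\infty$ trivial fibration'', the empty fibre being allowed. A value $\lambda$ is \emph{typical} if $f:f^{-1}(I)\to I$ is trivial for some open interval $I\ni\lambda$. The other values are the \emph{bifurcation values}. They form a set $\cB_f$, which contains the critical values and may contain regular ones, such as $0$ for $f=x+x^2y$.

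Tib\u{a}r and Zaharia \cite{TZ} traced regular bifurcation values to the \emph{vanishing} and the \emph{splitting} of components of fibres at infinity, and Joi\c{t}a and Tib\u{a}r \cite{JoT} extended this to families of curves with several parameters. Coste and de la Puente \cite{CP} gave a criterion in terms of clusters of branches of the polar curve. Clusters were later used in \cite{HN, Mo}, and toric methods in \cite{INP}. Dias, Joi\c{t}a and Tib\u{a}r \cite{DJT} attached vanishing and splitting to individual points of the line at infinity $L^\infty\subset\bP^2$, the \emph{atypical points at infinity} (Definition \ref{d:atyp}), and proved:

\begin{theorem}[Localisation at infinity, {\cite[Theorem 1.1]{DJT}}]\label{t:localis}
Let $\lambda$ be a regular value of $f$. Then $\lambda\in\cB_f$ if and only if $(p,\lambda)$ is an atypical point at infinity for some $p\in L^\infty$.
\end{theorem}

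We give a direct proof of this theorem and of its general form, Theorem \ref{t:general}, in which the fibre may have a compact singular set. The general form uses the following notion.

\begin{definition}\label{d:typinf}
The value $\lambda$ is \emph{typical at infinity} if $f:f^{-1}(I)\m K\to I$ is trivial for some open interval $I\ni\lambda$ and some compact set $K\subset\bR^2$. The set of the other values is denoted by $\cA_f$.
\end{definition}

The proof in \cite{DJT} goes from global to local. It adapts the proof of the global criterion \cite[Corollary 4.7]{JoT} to the complement of a disk, and then localises the two global phenomena. That criterion rests in turn on the main theorem of \cite{TZ}, on a separate treatment of circle and line components, and on the fibration theorem \cite[Proposition 2.7]{TZ}.

We go from local to global, and use none of these results. Cut the fibres by a small disk $D$ at $p\in L^\infty$. The fibre over $\lambda$ becomes a union of rays from $\partial D$ to $p$. Each component of a nearby fibre in $D$ has $0$, $1$ or $2$ end points on $\partial D$. No end point means vanishing, and two mean splitting. If there is always exactly one, then flowing along the fibres from $\partial D$ is a trivialisation. This gives a local form of the theorem, Theorem \ref{t:local}, from which the global forms follow in a few lines. No Betti numbers or Euler characteristics of fibres, no clusters, and no global notions of vanishing or splitting are needed.

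Several ingredients are old. Flowing from a transversal section is a classical way to trivialise a family of lines; compare \cite[Proposition 2.7]{TZ} and \cite[\S3]{JoT}. Our components with two end points are a local version of the ``cleaving'' arcs of \cite{CP, INP}. In \S\ref{ss:control} we repeat the standard $\rho$-regularity argument, see \cite{Ti}. The simplification comes from counting end points in one disk, and from using the time of the flow in place of the Euclidean distance to control the fibres at infinity.

\section{Localisation by the flow along the fibres}

Besides elementary differential topology, we use three facts from \cite[Theorem 2.4.5, Proposition 2.8.13, Theorem 9.6.2]{BCR}. A semialgebraic set has finitely many connected components. A non-empty semialgebraic set $A$ satisfies $\dim(\overline A\m A)<\dim A$. A smooth semialgebraic function on a smooth semialgebraic manifold has finitely many critical values.

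Let $\tilde f(x,y,z)$ be the homogenisation of $f$, so that $L^\infty=\{z=0\}$, and put $C_t:=\{\tilde f-tz^d=0\}\subset\bP^2$. Then $C_t=f^{-1}(t)\cup P$, where $P:=\{\tilde f=z=0\}$ is finite and independent of $t$. Moreover,
\begin{equation}\label{eq:compact}
f^{-1}(J)\cup P\ \text{ is compact for every compact interval } J,
\end{equation}
since it is the projection of the compact set $\{(q,t)\in\bP^2\times J\mid q\in C_t\}$.

\subsection{Atypical points at infinity}

For each $p\in L^\infty$ we fix an arbitrary affine chart of $\bP^2$ with origin $p$, in which we measure distances to $p$. A \emph{disk at $p$} is a closed disk centred at $p$ in this chart. For a family of sets $Z_t$, we write $\lim Z_t$ for the set of all limits of sequences $q_k\in Z_{t_k}$ with $t_k\to\lambda$.

\begin{definition}[{\cite[Definitions 2.1 and 2.2]{DJT}}]\label{d:atyp}
The pair $(p,\lambda)\in L^\infty\times\bR$ is an \emph{atypical point at infinity} if there are a disk $D$ at $p$ and sets $Z_t$, given for all $t$ close to $\lambda$ on one side of $\lambda$, which satisfy one of the following conditions.
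\begin{itemize}
\item[(S)] \emph{Splitting}: $Z_t$ is a connected component of $C_t\cap D$ which meets $\partial D$, and $0<\dist(Z_t,p)\to0$ as $t\to\lambda$.
\item[(V)] \emph{Vanishing}: $Z_t$ is a connected component of $(C_t\cap D)\m\{p\}$ which misses $\partial D$, and $\lim Z_t=\{p\}$.
\end{itemize}
The set of these pairs is denoted by $\cA^\infty$.
\end{definition}

\begin{remark}\label{r:small}
Both conditions pass to every smaller disk $D'$, so it makes no difference to require, as in \cite{DJT}, that $D$ be small. For (V), we have $Z_t\subset\Int D'$ when $t$ is close to $\lambda$. For (S), take the component $Z'_t\subset Z_t$ of $C_t\cap D'$ through a point of $Z_t$ nearest to $p$. It meets $\partial D'$: otherwise it would be open and closed in $C_t\cap D$, hence equal to $Z_t$, which meets $\partial D$.
\end{remark}

We shall prove the following together with Theorem \ref{t:localis}.

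\begin{theorem}[{\cite[Theorem 2.6]{DJT}}]\label{t:general}
Assume that $f^{-1}(\lambda)\cap\Sing f$ is compact. Then $\lambda\in\cA_f$ if and only if $(p,\lambda)\in\cA^\infty$ for some $p\in L^\infty$.
\end{theorem}

\subsection{Control functions}\label{ss:control}

The two statements of this subsection are classical.

\begin{lemma}\label{l:control}
Let $I$ be an open interval without critical values of $f$, and let $K\subset\bR^2$ be compact. Let $\ell$ be a smooth function on $f^{-1}(I)\m K$ such that $df\wedge d\ell$ vanishes nowhere and $\ell(q)\to\infty$ as $\|q\|\to\infty$. Then $f:f^{-1}(I)\to I$ is trivial.
\end{lemma}

\begin{proof}
Define a vector field $w$ on $f^{-1}(I)\m K$ by $df(w)=1$ and $d\ell(w)=0$. Take a smooth function $\chi$ equal to $1$ near $K$ and supported in the interior of a disk $B\subset\bR^2$. The field $v:=\chi\,\nabla f/\|\nabla f\|^2+(1-\chi)w$ on $f^{-1}(I)$ satisfies $df(v)=1$. A trajectory of $v$ stays bounded while $f$ stays in a compact interval $J\subset I$. Indeed, $\ell$ is constant on each of its arcs outside $B$, and such an arc begins at the initial point or on the compact set $\partial B\cap f^{-1}(J)$. So every trajectory extends over the whole of $I$, and the flow of $v$ is a trivialisation.
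\end{proof}

Let $\rho:=x^2+y^2$ and let $M(f):=\{df\wedge d\rho=0\}$ be the \emph{Milnor set}. Let $\cM$ be the set of points of $L^\infty\times\bR$ which lie in the closure of the graph of $f_{|M(f)}$.

\begin{corollary}\label{c:finite}
The sets $\cM$ and $\cB_f$ are finite.
\end{corollary}

\begin{proof}
If $M(f)\ne\bR^2$, the graph of $f_{|M(f)}$ is semialgebraic of dimension at most $1$, so its closure adds only finitely many points. If $M(f)=\bR^2$, then $f(q)=f(\|q\|,0)$, so $f$ is proper and $\cM=\emptyset$. Now let $\lambda$ be a regular value outside the projection of $\cM$ to $\bR$. Then $M(f)\cap f^{-1}(I)$ is bounded for a small open interval $I\ni\lambda$, and Lemma \ref{l:control} with $\ell=\rho$ shows that $\lambda\notin\cB_f$.
\end{proof}

\subsection{Choosing the disk}\label{ss:disk}

For the rest of this section we assume that $f^{-1}(\lambda)\cap\Sing f$ is compact. Let $p\in L^\infty$ and $r:=\dist(\cdot,p)$. We call a disk $D=\{r\le\e\}$ \emph{good} if $D\cap P\subset\{p\}$ and if $f^{-1}(\lambda)\cap D$ contains no critical point of $f$ or of $r_{|f^{-1}(\lambda)}$. All small disks are good, since $r$ has only finitely many critical values on the smooth part of $f^{-1}(\lambda)$, all of them positive.

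Fix a good disk $D$ and put
\[ E_t:=f^{-1}(t)\cap D=(C_t\cap D)\m\{p\}. \]
By \eqref{eq:compact}, the restriction of $f$ to $\partial D\cap\bR^2$ is proper, and $\lambda$ is a regular value of it. Hence, for $t$ in a small bounded open interval $I\ni\lambda$, the fibre $f^{-1}(t)$ meets $\partial D$ transversally, in exactly $m\ge0$ points $a_1(t),\dots,a_m(t)$ which depend smoothly on $t$. By Corollary \ref{c:finite} we may also require that $I\cap\cB_f\subset\{\lambda\}$.

For $t\in I$, the set $E_t$ then contains no critical point of $f$. It is a smooth curve, closed in $\bR^2$, with end points $a_1(t),\dots,a_m(t)$. Each of its components has $0$, $1$ or $2$ end points. We call it a \emph{ray} if it has exactly one, that is, if it is homeomorphic to $[0,\infty[$. The map $r:E_\lambda\to{]0,\e]}$ is a proper local diffeomorphism, hence a trivial covering. Thus:
\begin{equation}\label{eq:rays}
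\text{every component of $E_\lambda$ is a ray tending to $p$.}
\end{equation}

\begin{lemma}\label{l:cut}
Let $t_0\in I$, and let $N\subset\bP^2$ be an open set containing $D$. If $f:f^{-1}(J)\cap N\to J$ is trivial for some open interval $J\ni t_0$, then $E_t$ is homeomorphic to $E_{t_0}$ for all $t$ near $t_0$.
\end{lemma}

\begin{proof}
A trivialisation gives a continuous family of homeomorphisms $h_t$ from a $1$-manifold $F$ onto $f^{-1}(t)\cap N$. For $t$ near $t_0$, the points $\alpha_i(t):=h_t^{-1}(a_i(t))$ move continuously in the interiors of $m$ disjoint compact arcs of $F$. Precompose $h_t$ with the homeomorphism which is the identity outside these arcs, sends $\alpha_i(t_0)$ to $\alpha_i(t)$, and is affine on either side of $\alpha_i(t_0)$ in a coordinate on the $i$-th arc. We may thus assume that the $\alpha_i$ are constant. Each path $t\mapsto h_t(u)$ now lies in $\partial D$ or never meets $\partial D$, so it lies entirely in $D$ or entirely outside $D$. Hence $h_t^{-1}(E_t)$ does not depend on $t$.
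\end{proof}

\subsection{Proving the local statement}\label{ss:local}

The vector field
\[ \xi:=\frac{(-f_y,\,f_x)}{1+\|\nabla f\|^2} \]
has norm at most $1$, so it has a complete flow $\varphi_s$ on $\bR^2$. This flow preserves $f$. Define
\[ \gamma_i:\bR\times I\to\bR^2,\qquad \gamma_i(s,t):=\varphi_{\pm s}(a_i(t)), \]
with the sign, depending only on $i$, for which the path enters $D$ at $s=0$. Since $f(\gamma_i(s,t))=t$ and $\partial\gamma_i/\partial s\ne0$, the map $\gamma_i$ is a local diffeomorphism. Since $\xi$ is complete and is a nowhere zero tangent field on the closed set $E_t$, we also have:
\begin{equation}\label{eq:param}
\text{if $a_i(t)$ lies on a ray, then $\gamma_i(\cdot,t)$ maps $[0,\infty[$ bijectively onto this ray.}
\end{equation}

\begin{theorem}\label{t:local}
For $p$, $\lambda$, $D$ and $I$ as in \S\ref{ss:disk}, the following are equivalent:
\begin{itemize}
\item[(a)] $(p,\lambda)\notin\cA^\infty$;
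\item[(b)] for every $t\in I$, all components of $E_t$ are rays;
\item[(c)] $f:f^{-1}(J)\cap N\to J$ is trivial for some open neighbourhood $N\subset\bP^2$ of $p$ and some open interval $J\ni\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that some $E_{t_0}$ has a component which is not a ray. Then $t_0\ne\lambda$, by \eqref{eq:rays}. As $I\m\{\lambda\}$ consists of typical values, Lemma \ref{l:cut} with $N=\bP^2$ shows that the topological type of $E_t$ is constant on each side of $\lambda$. So for every $t\in I$ on the side of $t_0$ we can choose a component $Z_t$ of $E_t$, in such a way that either all $Z_t$ have two end points or all have none.

\emph{Two end points.} Then $Z_t$ is compact and open in $C_t\cap D$, so it is a component of $C_t\cap D$. It meets $\partial D$ and misses $p$. Fix $s>0$. By \eqref{eq:rays} and \eqref{eq:param}, each arc $\gamma_i([0,s],\lambda)$ starts transversally to $\partial D$ and then stays in $\Int D$. So for $t$ close to $\lambda$ all the arcs $\gamma_i([0,s],t)$ lie in $D$, and at least one of them lies in $Z_t$. Therefore
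\[ \limsup_{t\to\lambda}\,\dist(Z_t,p)\le\max_i\, r(\gamma_i(s,\lambda)). \]
The right hand side tends to $0$ as $s\to\infty$, so (S) holds.

\emph{No end point.} Then $Z_t$ misses $\partial D$, so it is a whole component of $f^{-1}(t)$ and is invariant under the flow. It contains no $a_i(t)$, so it misses the open set $W:=\bigcup_i\gamma_i(\bR\times I)$. By \eqref{eq:rays} and \eqref{eq:param} we have $E_\lambda\subset W$, and therefore
\[ \lim Z_t\subset(C_\lambda\cap D)\m W\subset\{p\}. \]
The limit is not empty since $D$ is compact, so (V) holds.

\smallskip
(b)$\Rightarrow$(c). By \eqref{eq:param}, the local diffeomorphism
\begin{equation}\label{eq:triv}
\{1,\dots,m\}\times{]0,\infty[}\times I\longrightarrow f^{-1}(I)\cap\Int D,\qquad (i,s,t)\mapsto\gamma_i(s,t),
\end{equation}
is bijective. It is the required trivialisation, with $N=\Int D$ and $J=I$.

\smallskip
(c)$\Rightarrow$(a). Suppose that (S) or (V) holds. By Remark \ref{r:small}, it holds in some good disk $D'\subset N$. Apply \eqref{eq:rays} and Lemma \ref{l:cut} to $D'$, with $t_0=\lambda$: all components of $f^{-1}(t)\cap D'$ are rays for $t$ near $\lambda$. But $Z_t$ is one of these components, and it is compact in case (S) and has no end point in case (V). This is a contradiction.
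\end{proof}

\subsection{End of the proof of Theorems \ref{t:localis} and \ref{t:general}}

A typical value is typical at infinity, with $K=\emptyset$. If $\lambda$ is typical at infinity, then Theorem \ref{t:local}(c) holds at every $p\in L^\infty$ with $N=\bP^2\m K$, so no $(p,\lambda)$ is atypical.

Conversely, assume that no $(p,\lambda)$ is atypical. Choose pairwise disjoint good disks $D_p$ at the points $p\in P$, and an interval $I$ as in \S\ref{ss:disk} which serves for all of them. By \eqref{eq:compact}, the set
\[ K:=f^{-1}(\overline I)\m\bigcup_{p\in P}\Int D_p \]
is compact. The set $f^{-1}(I)\m K$ is the disjoint union of the sets $f^{-1}(I)\cap\Int D_p$, and each of these is trivialised by \eqref{eq:triv}. So $\lambda\notin\cA_f$, which proves Theorem \ref{t:general}.\footnote{The disks $D_p$ may be chosen to miss any given compact subset of $\bR^2$, which can then be added to $K$. So the theorem also holds for the restriction of $f$ to the complement of a disk, as noted in \cite{DJT}.}

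If moreover $\lambda$ is a regular value, then $I$ contains no critical value. Define $\ell$ on $f^{-1}(I)\m K$ to be the time of the flow in \eqref{eq:triv}, that is, $\ell(\gamma_i(s,t)):=s$. Then $(\ell,f)$ are local coordinates. Since $\|\xi\|\le1$ and $a_i(t)\in K$, every $q\in f^{-1}(I)\m K$ lies within Euclidean distance $\ell(q)$ of $K$, so $\ell(q)\to\infty$ as $\|q\|\to\infty$. Lemma \ref{l:control} gives $\lambda\notin\cB_f$, which proves Theorem \ref{t:localis}. \qed

\section{Atypical points at infinity: relation to the Milnor set}

For completeness we recover the finiteness of $\cA^\infty$, by the argument of \cite[Theorem 2.10]{DJT}. No assumption on the singularities is needed here.

\begin{corollary}\label{c:milnor}
We have $\cA^\infty\subset\cM$. In particular, $\cA^\infty$ is finite.
\end{corollary}

\begin{proof}
Let $D$ and $Z_t$ be as in Definition \ref{d:atyp}. By Remark \ref{r:small} we may assume that $D\cap P\subset\{p\}$. Then $Z_t$ is a closed subset of $f^{-1}(t)$, and it is compact in case (S). Let $q_t\in Z_t$ be a point where $\rho$ is maximal in case (S), and minimal in case (V). In both cases $\|q_t\|\to\infty$ as $t\to\lambda$, so $q_t\to p$ by \eqref{eq:compact}. For $t$ close to $\lambda$, the point $q_t$ lies in $\Int D$ and is therefore a local extremum of $\rho$ on $f^{-1}(t)$. Hence $q_t\in M(f)$, and $(p,\lambda)\in\cM$. The set $\cM$ is finite by Corollary \ref{c:finite}.
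\end{proof}

The inclusion can be strict. The next example, from \cite{TZ}, shows this, and it shows why we replaced $\rho$ by the time of the flow.

\begin{example}
Let $f=y\,Q(xy)$, where $Q(u)=2u^2-9u+12\ge 15/8$, and let $p=[1:0:0]$. The fibre $f^{-1}(0)$ is the $x$-axis, and it is non-singular. For $t\ne0$, the fibre $f^{-1}(t)$ is a single curve parametrised by
\[ x=uQ(u)/t,\qquad y=t/Q(u),\qquad u\in\bR. \]
Both of its ends tend to $p$. For $t$ small it crosses the boundary of a good disk at $p$ exactly twice, as the $x$-axis does. So $E_t$ consists of two rays, and $(p,0)\notin\cA^\infty$ by Theorem \ref{t:local}.

For small $t>0$, one of these rays is folded. Along it $y$ stays small, while $x$ increases to $5/t$ at $u=1$, decreases to $4/t$ at $u=2$, and then increases to infinity. Thus $\rho$ has local extrema on the ray which tend to $p$ as $t\to0$, and $(p,0)\in\cM$. The time of the flow increases through both folds, so they need no separate treatment.
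\end{example}

\end{document}
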